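\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent\textbf{\textit{Proof}}\par\nopagebreak\smallskip}{\hfill$\Box$\par\medskip}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\mathrm{Im}\,}

\title{The Deformed Scalar Fermion and its Local Observables:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Alazzawi, deformations of a scalar massive Fermion in two dimensions yield integrable models with $S(0)=-1$, and for regular $S$ these models have local observables and the Reeh-Schlieder property. We give a short, self-contained proof of both parts. An estimate in a single rapidity replaces the analysis of form factors in several complex variables. The Reeh-Schlieder property is obtained for all double cones above a minimal size. We show that this restriction cannot be removed: for a regular scattering function of the required form, the vacuum is not cyclic for small double cones.
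\end{abstract}
\tableofcontents

\section{Introduction}

The operator-algebraic construction of integrable models proceeds in two steps. One first writes down fields which are localized in translates of the wedges
\[
W_0:=\{x\in\mathbb{R}^2:x_1>|x_0|\},\qquad W_0'=-W_0.
\]
One then has to show that there are many operators localized in a double cone, that is, in a right and a left wedge at the same time.

Complementing the bosonic deformations of G.~Lechner \cite{L12}, S.~Alazzawi \cite{A} obtained such fields by deforming a scalar massive Fermion with a function $R$. Her main theorem states that this procedure yields the integrable model with scattering function $S(\theta)=-R(\lambda m^2\sinh\theta)^2$, and that for regular $S$ the model has observables in double cones and the Reeh-Schlieder property. The second statement carries the difficulty, and it is quoted in \cite{A} from \cite{L08}. The proofs in \cite{L08,A2,AL} continue the $n$-particle wave functions of wedge-local operators to tubes in $\mathbb{C}^n$. This requires the combinatorics of contracted matrix elements, Hardy norm bounds on the tubes, and nuclear norm estimates for maps between Hardy spaces.

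In this note we show that it is enough to continue one rapidity, which takes one commutator. The Cauchy-Schwarz inequality and convexity of the exponential function then control all $n$ variables, and the remaining estimate is the Hilbert-Schmidt norm of an explicit one-particle operator. We also observe that the deformed fields are bounded, which removes the usual domain questions. The overall strategy, from modular nuclearity \cite{BDL} to the split property and to local observables, is that of Buchholz and Lechner \cite{BL,L08}, and the use of the Pauli principle is taken from \cite{L05,L08}. No result of these papers or of \cite{A} is assumed.

The size of the double cones needs a comment. The theorem in \cite{A} does not specify it, but the accompanying text, following \cite{L08}, admits arbitrarily small regions. The later treatments \cite{A2,AL} reach only double cones above a minimal size, see also \cite{BC}, and so does our proof. We show that the unrestricted Reeh-Schlieder statement of \cite{A,L08} is in fact false. A minimal size is therefore a necessary part of the theorem.

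Section \ref{model} introduces the deformed model and identifies it with the integrable one. In Section \ref{local} we construct the local observables and complete the proof of the theorem. Section \ref{small}, which is not needed for that proof, contains the counterexample. Open questions are collected in Section \ref{conclusions}.

\section{The deformed fermionic model}\label{model}

\subsection{The model}

Let $\Hil=\oplus_{n\geq0}\Hil_n$ be the antisymmetric Fock space over $\Hil_1=L^2(\mathbb{R},d\theta)$, with vacuum $\Omega$, particle number operator $N$ and annihilators $(a(\theta)\Psi)_n=\sqrt{n+1}\,\Psi_{n+1}(\theta,\cdot)$. Scalar products are antilinear in the first entry. We put $p(\theta)=m(\cosh\theta,\sinh\theta)$, $m>0$. The translation $U(x)$ multiplies by $\prod_ke^{ip(\theta_k)\cdot x}$, the boosts shift all rapidities, and the reflection $x\mapsto-x$ is represented by
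\[
(J\Psi)_n(\theta_1,\dots,\theta_n)=\overline{\Psi_n(\theta_n,\dots,\theta_1)}.
\]
The Hamiltonian is denoted by $H$. The spatial translation $U_s:=U((0,s))$ multiplies by $\prod_ku_s(\theta_k)$, where
\begin{equation}\label{u}
u_s(\theta):=e^{-ism\sinh\theta},\qquad |u_s(\theta-i\nu)|=e^{-sm\sin\nu\cosh\theta}.
\end{equation}

\begin{definition}\label{defR}
A deformation function is a bounded continuous function $R$ on the closed upper half plane, analytic in the interior, such that $\overline{R(a)}=R(a)^{-1}=R(-a)$ for real $a$. For $\lambda\geq0$ we put
\[
r(\theta):=R(\lambda m^2\sinh\theta),\qquad S(\theta):=-r(\theta)^2 .
\]
The scattering function $S$ is called regular if it extends to a bounded analytic function on $-\varepsilon<\im\zeta<\pi+\varepsilon$ for some $\varepsilon>0$.
\end{definition}

In \cite{A} the extension of $R$ comes from a support condition on its Fourier transform. It is then the Poisson integral of a function of modulus one, hence bounded, so Definition \ref{defR} covers all functions in the theorem of \cite{A}. We have $|S|\leq1$ on the strip $0\leq\im\zeta\leq\pi$, and
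\[
S(0)=-1,\qquad \overline{S(\theta)}=S(\theta)^{-1}=S(-\theta)=S(\theta+i\pi).
\]

Let $T(\theta)$ multiply by $\prod_kr(\theta-\theta_k)$. The deformed annihilators are
\[
z(\theta):=T(\theta)a(\theta),\qquad z'(\theta):=Jz(\theta)J=(-1)^NT(\theta)^*a(\theta),
\]
with adjoints $z^\dagger(\theta)$, $z'^\dagger(\theta)$. All four are smeared linearly, e.g.\ $z(\psi)=\int d\theta\,\psi(\theta)z(\theta)$. On $\Hil_n$ the annihilators $z(\psi)$, $z'(\psi)$ have norm at most $\sqrt n\,\|\psi\|$. With $f^\pm(\theta)=\int dx\,f(x)e^{\pm ip(\theta)\cdot x}$, the deformed fields are
\[
\phi(f):=z^\dagger(f^+)+z(f^-),\qquad \phi'(f):=z'^\dagger(f^+)+z'(f^-).
\]
They are called $\phi_{R,Q}$ and $\phi_{-\overline R,Q}$ in \cite{A}. The \textit{deformed model} assigns the polynomials in $\phi$ to right wedges and those in $\phi'$ to left wedges.

The anticommutation relations and $a(\theta)T(\theta')=r(\theta'-\theta)T(\theta')a(\theta)$ give, on vectors of finite particle number, the Zamolodchikov-Faddeev relations
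\begin{equation}\label{ZF}
\begin{split}
z(\theta)z(\theta')&=S(\theta'-\theta)z(\theta')z(\theta),\\
z(\theta)z^\dagger(\theta')&=S(\theta-\theta')z^\dagger(\theta')z(\theta)+\delta(\theta-\theta'),
\end{split}
\end{equation}
as well as
\begin{equation}\label{mixed}
[z(\theta),z'(\theta')]=0,\qquad [z(\theta),z'^\dagger(\theta')]=\delta(\theta-\theta')\Sigma(\theta),
\end{equation}
where $\Sigma(\theta)$ multiplies by $\prod_kS(\theta-\theta_k)$.

The \textit{integrable model} with scattering function $S$ \cite{L03,L08} is defined on the Fock space of functions satisfying
\begin{equation}\label{Ssym}
\Phi_n(\dots,\theta_{k+1},\theta_k,\dots)=S(\theta_k-\theta_{k+1})\Phi_n(\dots,\theta_k,\theta_{k+1},\dots).
\end{equation}
The Poincar\'e group acts by the same formulas as above. The field for left wedges is built from the annihilator $\Phi_{n+1}\mapsto\sqrt{n+1}\,\Phi_{n+1}(\theta,\cdot)$, and the field for right wedges is its reflection by $J$.

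\begin{proposition}\label{equiv}
The deformed model is covariant under the proper Poincar\'e group, wedge-local, and unitarily equivalent to the integrable model with scattering function $S$.
\end{proposition}
\begin{proof}
Both fields are covariant under translations and boosts, because $T$ multiplies by a function of rapidity differences. Moreover, $J\phi(f)J=\phi'(\overline{f(-\,\cdot)})$.

Wedge-locality follows from the contour shift of \cite{L03}. For $f\in\mathscr S(W_0)$ and $g\in\mathscr S(W_0')$, the functions $f^-$ and $g^+$ continue analytically to $0<\im\zeta<\pi$ with uniform rapid decay, and their values on the upper boundary are $f^+$ and $g^-$. By (\ref{mixed}),
\[
[\phi(f),\phi'(g)]=\int d\theta\,\big(f^-(\theta)g^+(\theta)\Sigma(\theta)-f^+(\theta)g^-(\theta)\Sigma(\theta)^*\big).
\]
The shift $\theta\to\theta+i\pi$ turns the first integral into the second, so the commutator vanishes.

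Finally, let $V$ multiply by $\prod_{k<l}(-r(\theta_l-\theta_k))$; compare the intertwiners in \cite{L08,LST}. Exchanging $\theta_k$ and $\theta_{k+1}$ changes this phase by the factor $-S(\theta_k-\theta_{k+1})$. Hence $V$ is a unitary from $\Hil$ onto the space (\ref{Ssym}). It fixes $\Omega$, intertwines translations, boosts and $J$, and satisfies $(Vz'(\theta)\Psi)_n=\sqrt{n+1}\,(V\Psi)_{n+1}(\theta,\cdot)$. It therefore intertwines both fields.
\end{proof}

\subsection{Boundedness of the fields}

Since $S(0)=-1$, the relations (\ref{ZF}) are close to anticommutation relations for nearby rapidities. This gives a bound of the kind known for $q$-commutation relations \cite{BS}.

\begin{lemma}\label{bounded}
There is a constant $C$ such that $\|z(\psi)\|\leq C\|(1+|\theta|)\psi\|$. In particular, $\phi(f)$ and $\phi'(f)$ are bounded.
\end{lemma}
\begin{proof}
By Schwarz reflection $S$ is analytic at $0$, so $1+S(t)=\sum_{k\geq1}c_kt^k$ for small $t$. Choose $h>0$ with $\sum_k|c_k|h^k\leq\frac12$, and let $I$ be an interval of length $h$ with center $\theta_0$. Let $b\leq\sqrt n$ be the supremum of $\|z(\psi)\Psi\|$ over unit vectors $\psi\in L^2(I)$, $\Psi\in\Hil_n$. For such vectors, (\ref{ZF}) gives
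\[
\|z(\psi)\Psi\|^2+\|z(\psi)^*\Psi\|^2=1+\iint d\theta\, d\theta'\,\psi(\theta)\overline{\psi(\theta')}\,\big(1+S(\theta-\theta')\big)\langle z(\theta')\Psi,z(\theta)\Psi\rangle .
\]
Expand $(\theta-\theta')^k$ into $2^k$ monomials in $\theta-\theta_0$ and $\theta'-\theta_0$. The powers can be absorbed into the test functions, so each monomial contributes at most $|c_k|(h/2)^kb^2$. Thus $b^2\leq1+b^2/2$, that is, $b^2\leq2$ for every $n$. The claim follows by dividing $\mathbb{R}$ into intervals of length $h$ and using the Cauchy-Schwarz inequality.
\end{proof}

We may therefore define the von Neumann algebras
\[
\M:=\{\phi(f):f\in\mathscr S(W_0)\}'',\qquad \RR_s:=U_s\M U_s^*,\qquad \LL_s:=\RR_s'.
\]
As $s$ increases, $\RR_s$ decreases and $\LL_s$ increases. A double cone $\OO=(W_0+x)\cap(W_0'+y)$, $y-x\in W_0$, has diameter $\sqrt{-(y-x)^2}$ and the algebra
\[
\A(\OO):=U(x)\M U(x)^*\cap U(y)\M'U(y)^*.
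\]
We write $\OO_s$ for the double cone with $x=0$, $y=(0,s)$. Thus $\A(\OO_s)'=\LL_0\vee\RR_s$.

\subsection{Modular structure}

Besides Tomita-Takesaki theory, we use three textbook facts. Here $D:=-i\,d/d\theta$, and $D_k$ will denote $D$ acting on the $k$-th variable.
\begin{description}
\item[i)] (Paley-Wiener.) The domain of $e^{\nu D}$, $\nu>0$, consists of the boundary values of functions which are analytic in $-\nu<\im\zeta<0$ with bounded $L^2$-norms on horizontal lines, and $e^{\nu D}\psi=\psi(\cdot-i\nu)$. In particular, this domain is stable under bounded analytic multipliers.
\item[ii)] By the spectrum condition, a matrix element of $U(x)$ which vanishes on an open set vanishes identically \cite{SW}.
\item[iii)] For von Neumann algebras, $\bigcap_j(\M_j\bar\otimes\,\mathcal N_j)=(\bigcap_j\M_j)\bar\otimes(\bigcap_j\mathcal N_j)$, by the commutation theorem for tensor products \cite[Sect.~IV.5]{T}.
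\end{description}
The space $\mathcal C:=\{f^+:f\in\mathscr S(W_0)\}$ is dense in $\Hil_1$ by ii) and invariant under $e^{itD}$. Since $e^{\pi D}f^+=f^-$, it is a core for $e^{\pi D}$. The next lemma is known \cite{BL}, and for bounded fields its proof is brief.

\begin{lemma}\label{modular}
The algebra $\M$ is a factor with cyclic and separating vector $\Omega$. Its modular conjugation is $J$, and its modular operator is $\Delta=e^{2\pi(D_1+\dots+D_n)}$ on $\Hil_n$. For $A\in\M$ and $s\geq0$,
\begin{equation}\label{damp}
\Delta^{1/4}U_sA\Omega=e^{-sH}\Delta^{1/4}A\Omega,\qquad \|\Delta^{1/4}A\Omega\|\leq\|A\|.
\end{equation}
Moreover, $\bigcap_s\RR_s=\bigcap_s\LL_s=\mathbb{C}1$.
\end{lemma}
\begin{proof}
The set $z^\dagger(\mathcal C)\Hil_n$ is total in $\Hil_{n+1}$, so $\Omega$ is cyclic by induction on $n$. It is separating because $J\M J\subset\M'$.

Let $\mathsf S$ be the Tomita operator. Evaluating $\mathsf S$ on $\phi(f)\Omega$ and $\mathsf S^*$ on $J\phi(f)\Omega$, we find that they extend the one-particle operators $Je^{\pi D}$ and $e^{\pi D}J$. So $\Delta=\mathsf S^*\mathsf S$ extends the selfadjoint operator $e^{2\pi D}$, and the modular data have the stated form on $\Hil_1$. Consequently, $\Delta^{it}\phi(f)\Delta^{-it}$ and the correspondingly boosted field agree on $\Omega$. Both lie in $\M$, so they are equal. For the same reason the modular conjugation maps $\phi(f)$ to $J\phi(f)J\in\M'$. This identifies the modular data on all of $\Hil$. Central elements are fixed by the modular group, and the only boost invariant vectors are multiples of $\Omega$. Hence $\M$ is a factor.

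The identity in (\ref{damp}) follows from (\ref{u}) and i), applied to the mean rapidity. The bound follows from $\|\Delta^{1/4}A\Omega\|^2=\langle A\Omega,JA^*\Omega\rangle$. If $A$ lies in every $\RR_s$, then (\ref{damp}) gives $\|(\Delta^{1/4}A\Omega)_n\|\leq e^{-smn}\|A\|$ for all $s>0$. Thus $A\Omega\in\mathbb{C}\Omega$ and $A\in\mathbb{C}1$. Finally, $\LL_s=J\RR_{-s}J$.
\end{proof}

\section{Local observables}\label{local}

From now on $S$ is regular. The identity $S(\zeta)S(-\zeta)=1$ shows that $S$ has no zeros in a strip around $\mathbb{R}$. Hence there are $\kappa\in(0,\pi)$ and $M\geq1$ such that the square root $r$ of $-S$ is analytic and bounded by $M$ on $|\im\zeta|\leq\kappa$.

\subsection{An estimate in one rapidity}

The following lemma replaces the analysis in several complex variables. The commutator it starts from is also the first step in \cite[Sect.~4]{L08}.

\begin{lemma}\label{key}
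There is a constant $C$ such that for all $n\geq1$ and $A\in\M$ the vector
\[
\Xi_n(A):=\exp\Big(\frac{\kappa}{2n}\sum_{k=1}^n|D_k|\Big)\big(\Delta^{1/4}U_1A\Omega\big)_n\in\Hil_n
\]
is defined and satisfies $\|\Xi_n(A)\|\leq C^n\|A\|$.
\end{lemma}
\begin{proof}
We may assume $A=A^*$ and $\|A\|\leq1$. Put $G(\theta):=n^{-1/2}z'(\theta)(A\Omega)_n\in\Hil_{n-1}$. For a unit vector $\chi\in\Hil_{n-1}$, the function $G_\chi(\theta):=\langle\chi,G(\theta)\rangle$ has $L^2$-norm at most $1$. Since $A$ commutes with $J\phi(f)J$ for $f\in\mathscr S(W_0)$, we have
\[
z'(\overline{f^-})A\Omega=[A,z'^\dagger(\overline{f^+})]\Omega .
\]
The scalar product with $\chi$ yields $|\langle e^{\pi D}f^+,G_\chi\rangle|\leq2\|f^+\|$. As $\mathcal C$ is a core, $\|e^{\pi D}G_\chi\|\leq2$. Fourier inversion and the Cauchy-Schwarz inequality now give
\[
|G_\chi(\theta-i\kappa)|\leq3\Big(\int\frac{dy}{2\pi}\,\frac{e^{2\kappa y}}{(1+e^{\pi y})^2}\Big)^{1/2}=:c .
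\]
This holds for every $\chi$, so $\|G(\theta-i\kappa)\|\leq c$.

The vector $\Psi:=(U_1A\Omega)_n$ is given by
\[
\Psi(\theta_1,\dots,\theta_n)=u_1(\theta_1)\,G(\theta_1)(\theta_2,\dots,\theta_n)\prod_{k=2}^n\big(-r(\theta_1-\theta_k)u_1(\theta_k)\big).
\]
We apply i) to $u_1G_\chi$, sum over an orthonormal basis of vectors $\chi$, and then apply i) to the remaining product. By (\ref{u}), this gives
\[
\|e^{\kappa D_1}\Psi\|\leq c'M^n,\qquad c':=c\,\|u_1(\cdot-i\kappa)\|<\infty .
\]
Since $U_1AU_1^*$ is a selfadjoint element of $\M$, we have $\|\Delta^{1/2}\Psi\|\leq1$, and $\Phi:=\Delta^{1/4}\Psi$ is fixed by $J$. The Cauchy-Schwarz inequality in Fourier space shows
\[
\|e^{\kappa D_1/2}\Phi\|^2\leq\|e^{\kappa D_1}\Psi\|\,\|\Delta^{1/2}\Psi\|\leq c'M^n .
\]
By antisymmetry the same bound holds for every $D_k$. It also holds for $-D_k$, because $J$ acts on $\Hil_n$ as complex conjugation up to a sign. Finally, by convexity,
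\[
\exp\Big(\frac\kappa n\sum_k|y_k|\Big)\leq\frac1n\sum_k\big(e^{\kappa y_k}+e^{-\kappa y_k}\big),\qquad y\in\mathbb{R}^n,
\]
and therefore $\|\Xi_n(A)\|^2\leq2c'M^n$.
\end{proof}

\subsection{Distant wedges}

\begin{proposition}\label{split}
There is $s_0<\infty$ such that, for every $b\in\mathbb{R}$, the map $Y\otimes X\mapsto YX$ extends to an isomorphism of $\LL_b\bar\otimes\RR_{b+s_0}$ onto $\LL_b\vee\RR_{b+s_0}$.
\end{proposition}
\begin{proof}
For $s>0$, consider the one-particle operator $B_n:=e^{-sm\cosh\theta}e^{-\kappa|D|/(2n)}$. Integrating the square of its kernel, we get
\[
\mathrm{Tr}\,B_n^*B_n=n\beta(s),\qquad \beta(s):=\frac1{\pi\kappa}\int d\theta\,e^{-2sm\cosh\theta}.
\]
Let $\rho_n$ be the restriction of $(B_n^*B_n)^{\otimes n}$ to the antisymmetric space $\Hil_n$. Then
\[
\mathrm{Tr}\,\rho_n\leq\frac{(n\beta(s))^n}{n!}\leq(e\beta(s))^n.
\]
Fix $s$ so large that $eC^2\beta(s)<1$, with $C$ from Lemma \ref{key}, and put $s_0:=2(1+s)$. By covariance we may take $b=-1-s$.

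For $X\in\RR_{1+s}$ and $Y\in\LL_{-1-s}$, write $X=U_{1+s}AU_{1+s}^*$ and $JY^*J=U_{1+s}\tilde AU_{1+s}^*$ with $A,\tilde A\in\M$. By (\ref{damp}), $(\Delta^{1/4}X\Omega)_n=B_n^{\otimes n}\Xi_n(A)$, and likewise for $JY^*J$. Since $J\Delta^{1/4}=\Delta^{-1/4}J$ and $J$ commutes with $B_n^{\otimes n}$,
\[
\langle\Omega,YX\Omega\rangle=\langle\Omega,Y\Omega\rangle\langle\Omega,X\Omega\rangle+\sum_{n\geq1}\langle J\Xi_n(\tilde A),\rho_n\Xi_n(A)\rangle .
\]
The functionals $A\mapsto\langle\chi,\Xi_n(A)\rangle$ are normal, being norm limits of vector functionals. After diagonalizing the $\rho_n$, the right hand side is thus a sum of products of normal functionals of $Y$ and of $X$. Their norms add up to at most $\sum_{n\geq0}(eC^2\beta(s))^n<\infty$.

Hence $Y\otimes X\mapsto\langle\Omega,YX\Omega\rangle$ extends to a normal functional on the tensor product, which is positive by Kaplansky's density theorem. Its GNS representation is normal, and it extends $Y\otimes X\mapsto YX$ because $\Omega$ is cyclic. It is faithful because the tensor product is a factor.
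\end{proof}

\subsection{The Reeh-Schlieder property}

We can now prove the theorem. The use of iii) in the last step goes back to M\"uger \cite{Mu} and Lechner \cite{L08}.

\begin{theorem}\label{theorem}
Let $R$ be a deformation function and $S(\theta)=-R(\lambda m^2\sinh\theta)^2$, $\lambda\geq0$. The integrable model with scattering function $S$ is unitarily equivalent to the deformation of the scalar massive Fermion by $R$. If $S$ is regular, there is $s_0<\infty$ such that $\Omega$ is cyclic and separating for $\A(\OO)$ for every double cone $\OO$ of diameter greater than $s_0$. In particular, these double cones contain nontrivial observables.
\end{theorem}
\begin{proof}
The first statement is Proposition \ref{equiv}. Let $s>s_0$, with $s_0$ from Proposition \ref{split}. We claim that the translates of $\A(\OO_s)$ generate $\mathcal B(\Hil)$.

An operator $Z$ commuting with all these translates lies in $\LL_a\vee\RR_{a+s}$ for every $a$. Suppose that $Z\in\LL_a\vee\RR_c$ with $c\geq a+s$, and put $b:=c-s_0$. Applying iii) inside $\LL_b\vee\RR_c\cong\LL_b\bar\otimes\RR_c$, we find
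\[
Z\in(\LL_a\vee\RR_c)\cap(\LL_b\vee\RR_{b+s})=\LL_a\vee\RR_{c+s-s_0}.
\]
By iteration, $Z\in\LL_a\vee\RR_c$ for arbitrarily large $c$. Now iii) and $\bigcap_c\RR_c=\mathbb{C}1$ give $Z\in\LL_a$. As $a$ is arbitrary, $Z\in\mathbb{C}1$, which proves the claim.

After a Poincar\'e transformation, $\OO$ contains $\OO_s+x$ for some $s>s_0$ and all small $x$. A vector orthogonal to $\A(\OO)\Omega$ is then orthogonal to
\[
U(x_1)A_1U(x_2)A_2\cdots U(x_k)A_k\Omega,\qquad A_1,\dots,A_k\in\A(\OO_s),
\]
for all small $x_1,\dots,x_k$. By ii) this holds for all $x_1,\dots,x_k$, so the vector vanishes by the claim. Thus $\Omega$ is cyclic. It is separating because $\A(\OO)$ is contained in a wedge algebra.
\end{proof}

\section{Small double cones}\label{small}

We now show that one cannot take $s_0=0$ in Theorem \ref{theorem}. We construct operators $X_n\in\A(\OO_s)'$ for which $X_n^*\Omega$ grows faster than $X_n\Omega$, and extract from them a vector orthogonal to $\A(\OO_s)\Omega$. The $X_n$ are sums of normal ordered words multiplied by their mirror images. Such sums are familiar from $q$-deformed and twisted Araki-Woods algebras \cite{N,CL}, where the twist has norm less than one. Here $|S|=1$ on the real line, and the required smallness comes from contour shifts.

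\subsection{The scattering function}

We take $\lambda m^2=1$ and put $\mu:=\pi/8$.

\begin{lemma}\label{example}
For every $q>0$ there is a deformation function such that $S$ is regular and
\begin{equation}\label{q}
|S(\zeta)|\leq q\qquad\text{for }\mu\leq\im\zeta\leq\pi-\mu .
\end{equation}
\end{lemma}
\begin{proof}
For $L\in\mathbb{N}$, the Blaschke product
\[
R(a)=\prod_{k\geq0}\Big(\frac{i2^k-a}{i2^k+a}\Big)^L
\]
is a deformation function. Let $a=\sinh(\theta+i\nu)$ and $c=\cosh\theta$, so that $\im a=c\sin\nu$ and $c^2-1\leq|a|^2\leq c^2$. Then
\[
|S(\theta+i\nu)|=\prod_{k\geq0}\Big(\frac{1-\beta_k\sin\nu}{1+\beta_k\sin\nu}\Big)^L,\qquad \beta_k:=\frac{2^{k+1}c}{4^k+|a|^2}.
\]
With $h_k:=\min(2^k/c,c/2^k)$ we have $h_k\leq\beta_k\leq2h_k$. Since $h_k\leq1$ and $\sum_kh_k\leq4$, the product is bounded for $|\sin\nu|\leq\frac14$, so $S$ is regular. Since $\max_kh_k\geq\frac12$, it is at most $(1-\frac12\sin\mu)^L$ on the strip in (\ref{q}). It remains to choose $L$ large.
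\end{proof}

In the rest of this section $K$ is a large integer, and (\ref{q}) holds with $q=K^{-3}/16$. The letter $C$ denotes numerical constants, independent of $K$, $S$, $n$ and $s>0$.

\subsection{Normal ordered products}

Let $\psi$ be continuous on $-\pi\leq\im\zeta\leq0$, analytic inside, and uniformly exponentially decaying. The operator $\varphi(\psi):=z^\dagger(\psi)+z(\psi(\cdot-i\pi))$ is bounded. By the contour shift in Proposition \ref{equiv} it commutes with $J\M J=\M'$, so it lies in $\M$.

Let $P(\psi_1,\dots,\psi_k)$ be obtained from $\varphi(\psi_1)\cdots\varphi(\psi_k)$ by moving all annihilators to the right with (\ref{ZF}) and omitting the $\delta$-terms. Put $S_\eta(\zeta):=S(\eta-\zeta)$, which is bounded by $1$ on the above strip. Collecting the omitted terms and using $S_\eta(\theta-i\pi)=S(\theta-\eta)$, we get
\begin{multline*}
P(\psi,\psi_1,\dots,\psi_k)=\varphi(\psi)P(\psi_1,\dots,\psi_k)\\
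-\sum_{l=1}^k\int d\eta\,\psi(\eta-i\pi)\psi_l(\eta)\,P(S_\eta\psi_1,\dots,S_\eta\psi_{l-1},\psi_{l+1},\dots,\psi_k).
\end{multline*}
By induction and Lemma \ref{bounded}, all these products are bounded and lie in $\M$. Conjugation with $U_s$ multiplies each argument by $u_s$. If $\psi_l(\theta-i\pi)=\overline{\psi_l(\theta)}$ for all $l$, then $P(\psi_1,\dots,\psi_k)^*=P(\psi_k,\dots,\psi_1)$.

Sums over permutations will be controlled by comparing inversions with displacements, in the spirit of \cite{DG}. For a permutation $\sigma$ of $\{1,\dots,p\}$, put $d_k:=\sigma(k)-k$ and $\epsilon_k:=\mathrm{sgn}\,d_k\in\{0,\pm1\}$. An inversion is a pair $k<l$ with $\sigma(k)>\sigma(l)$. It satisfies $d_k>d_l$, hence $\epsilon_k\geq\epsilon_l$, and we call it \textit{strict} if $\epsilon_k>\epsilon_l$. The number of inversions with first entry $k$ minus the number with second entry $k$ is $d_k$. Therefore the sum of $\epsilon_k-\epsilon_l$ over all inversions equals $\sum_k|d_k|$. The number $v(\sigma)$ of strict inversions thus satisfies
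\begin{equation}\label{perm}
2v(\sigma)\geq\sum_k|d_k|,\qquad \sum_\sigma16^{-v(\sigma)}\leq\Big(\sum_{d\in\mathbb{Z}}4^{-|d|}\Big)^p\leq2^p .
\end{equation}

\begin{lemma}\label{norm}
Let $F$ be analytic with Gaussian decay on the tube $|\im\zeta_1|,\dots,|\im\zeta_p|\leq\mu$, and let $\|F\|_\mu$ be the supremum of its $L^2$-norms at fixed imaginary parts in this tube. For $0\leq j\leq p$, the vector
\begin{equation}\label{vec}
\int d^p\theta\;u_s(\theta_1)\cdots u_s(\theta_j)F(\theta)\,z^\dagger(\theta_1)\cdots z^\dagger(\theta_p)\Omega
\end{equation}
has norm at most $2^{p/2}\|F\|_\mu$.
\end{lemma}
\begin{proof}
Define $\theta^\sigma$ by $\theta^\sigma_{\sigma(k)}=\theta_k$. By (\ref{ZF}), the squared norm is
\[
\sum_\sigma\int d^p\theta\,F(\theta)\overline{F(\theta^\sigma)}\prod_{k\leq j<\sigma(k)}u_s(\theta_k)\prod_{\sigma(k)\leq j<k}u_s(\theta_k)^{-1}\prod_{\substack{k<l\\ \sigma(k)>\sigma(l)}}S(\theta_l-\theta_k).
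\]
Shift all $\theta_k$ simultaneously to $\theta_k-i\mu\epsilon_k$. The factors $u_s^{\pm1}$ and $S$ stay bounded by $1$, and each strict inversion yields a factor of modulus at most $q\leq1/16$. The claim follows from the Cauchy-Schwarz inequality and (\ref{perm}).
\end{proof}

\subsection{Failure of the Reeh-Schlieder property}

For $j=0,\dots,K$ let
\[
\gamma_j(\zeta):=e^{-(\zeta-j)^2},\qquad f_j:=\gamma_j(\cdot+i\pi/2),\qquad g_j:=\gamma_j(\cdot-i\pi/2),\qquad \psi_j:=u_sf_j .
\]
On the real line, $g_j=\overline{f_j}=f_j(\cdot-i\pi)$. With all sums running over $j_1,\dots,j_n\in\{1,\dots,K\}$, we define
\[
X_n:=\sum P(\psi_{j_n},\dots,\psi_{j_1},\psi_0)\,JP(f_{j_n},\dots,f_{j_1})J\in\RR_s\vee\LL_0=\A(\OO_s)'.
\]
The creators $z^\dagger$ and $z'^\dagger$ commute and agree on $\Omega$. Hence
\begin{align}
X_n\Omega&=\sum P(\psi_{j_n},\dots,\psi_{j_1},\psi_0)\,z^\dagger(g_{j_1})\cdots z^\dagger(g_{j_n})\Omega,\label{X}\\
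X_n^*\Omega&=\sum P(\psi_0,\psi_{j_n},\dots,\psi_{j_1})\,z^\dagger(g_{j_1})\cdots z^\dagger(g_{j_n})\Omega,\label{Xstar}
\end{align}
where the indices have been relabeled in the second line.

We expand these vectors by means of (\ref{ZF}). Number the $\psi$-slots from right to left and the $g$-slots from left to right, both starting at $1$. A \textit{diagram} is a partial matching of $\psi$-slots with $g$-slots, and a matched pair $(a,b)$ is a \textit{line}. The contribution of a diagram is formed by the following rules and then summed over $j_1,\dots,j_n$.
\begin{description}
\item[a)] Each unmatched slot gives a creator smeared with the function in that slot. The order of the creators is unchanged.
\item[b)] A line joining $\psi_j$ and $g_{j'}$ carries an integration variable $\eta$ and the factor $\psi_j(\eta-i\pi)g_{j'}(\eta)$.
\item[c)] The line $(a,b)$ crosses each unmatched $\psi$-slot with number less than $a$ and each unmatched $g$-slot with number less than $b$. Such a crossing gives $S(\eta-\theta)$, where $\theta$ is the rapidity of the slot.
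\item[d)] Two lines $(a,b)$ and $(a',b')$ with $a<a'$ and $b>b'$ cross, which gives $S(\eta-\eta')$.
\end{description}
If a line $(a,b)$ takes part in no crossing, then the slots with smaller numbers are matched among themselves, so $a=b$.

We also link the two slots which carry the same summation index. Links and lines together divide the slots into closed \textit{loops} and open \textit{chains}. A diagram is called \textit{good} if each of its loops contains a crossed line.

\begin{lemma}\label{good}
In (\ref{X}) and in (\ref{Xstar}), the norms of the contributions of all good diagrams add up to at most $C^{n+1}K^{n/2}$. The same holds if $\psi_0$ is omitted.
\end{lemma}
\begin{proof}
A diagram with $p$ lines is determined by its set of matched slots and a permutation $\sigma$, the $k$-th matched $\psi$-slot being joined to the $\sigma(k)$-th matched $g$-slot. Crossings of type d) are the inversions of $\sigma$. Let $w$ be $v(\sigma)$ plus the number of crossings of type c).

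By (\ref{perm}), at most $2w$ lines have $d_k\neq0$. Lines with $d_k=0$ do not cross each other, and each crossing of such a line is counted in $w$. So at most $3w$ lines are crossed, and a good diagram has at most $3w$ loops.

The contribution of the diagram has the form (\ref{vec}), where the displayed factors $u_s$ belong to the unmatched $\psi$-slots. In the integral defining $F$, shift the line variables simultaneously to $\eta_k+i\pi/2+i\mu\epsilon_k$. This exhibits $F$ as an analytic function on the tube of Lemma \ref{norm}. There, all factors $S$ and $u_s$ in $F$ are bounded by $1$, the $w$ distinguished factors $S$ are bounded by $q$, and each $f_j$ or $g_j$ is bounded by $C\gamma_j$, taken at the real part of the argument.

Summation over the index of a link now produces the kernel $\Gamma(\theta,\theta')=\sum_{j=1}^K\gamma_j(\theta)\gamma_j(\theta')$. The operator $\Gamma$ has rank $K$, and $\|\Gamma\|\leq C$ because the Gram matrix of the $\gamma_j$ has bounded row sums. A loop with $l$ links gives $\mathrm{Tr}\,\Gamma^l\leq C^lK$. The chain containing $\psi_0$ gives a function $\Gamma^l\gamma_0$ of norm at most $C^{l+1}$. Each of the at most $n$ other chains gives a kernel $\Gamma^l$ of $L^2$-norm at most $C^l\sqrt K$. Altogether,
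\[
\|F\|_\mu\leq C^{n+1}K^{n/2}(K^3q)^w\leq C^{n+1}K^{n/2}\,16^{-v(\sigma)}.
\]
We apply Lemma \ref{norm}, sum over $\sigma$ with (\ref{perm}), and sum over the at most $2^{2n+1}$ sets of matched slots.
\end{proof}

\begin{proposition}\label{counter}
There are a deformation function with regular scattering function and an $s>0$ such that $\Omega$ is not cyclic for $\A(\OO_s)$.
\end{proposition}
\begin{proof}
In (\ref{X}), the $g$-slot $a$ is linked to the $\psi$-slot $a+1$, whereas uncrossed lines join equal numbers. A path using only links and uncrossed lines can therefore never close. So all diagrams are good, and
\begin{equation}\label{slow}
\|X_n\Omega\|\leq C^{n+1}K^{n/2}.
\end{equation}

In (\ref{Xstar}), an uncrossed line is a loop by itself. Shifting $\eta$ by $i\pi/2$, we find its value
\[
\tau=\sum_{j=1}^K\int d\eta\,e^{-sm\cosh\eta}\gamma_j(\eta)^2 .
\]
Since $\tau\to K\sqrt{\pi/2}$ as $s\to0$, we can choose $s>0$, depending on $K$, such that $\tau\geq K$.

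Let $\xi_n$ be the sum of the contributions to (\ref{Xstar}) in which all lines are crossed. Let $\alpha_n\Omega$ be the corresponding sum with $\psi_0$ omitted and all slots matched. Then $\xi_0=\psi_0$ and $\alpha_0=1$, and Lemma \ref{good} bounds $\|\xi_n\|$ and $|\alpha_n|$ by $C^{n+1}K^{n/2}$. Every other diagram has a first uncrossed line $(a,a)$. No crossing or link connects the slots below $a$ with those above $a$, so its contribution factorizes. This gives
\[
X_n^*\Omega=\xi_n+\tau\sum_{a=1}^n\alpha_{a-1}X_{n-a}^*\Omega .
\]
In terms of $\xi(t):=\sum_n\xi_nt^n$ and $\alpha(t):=\sum_n\alpha_nt^n$, we have the identity of formal power series
\[
\xi(t)=\big(1-\tau t\alpha(t)\big)\sum_nt^nX_n^*\Omega.
\]
Every $A\in\A(\OO_s)$ commutes with $X_n^*$, and hence
\begin{equation}\label{series}
\langle A^*\Omega,\xi(t)\rangle=\big(1-\tau t\alpha(t)\big)\sum_nt^n\langle X_n\Omega,A\Omega\rangle .
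\end{equation}

Fix $K$ so large that $\sum_{n\geq1}C^{n+1}(2/\sqrt K)^n\leq\frac14$. By (\ref{slow}) and the bounds on $\xi_n$ and $\alpha_n$, all series in (\ref{series}) converge for $|t|\leq2/K$. On this disc $|\alpha(t)-1|\leq\frac14$ and $\|\xi(t)-\psi_0\|\leq\frac14$, so $\xi(t)\neq0$ because $\|\psi_0\|>1$. On the circle $|t|=2/\tau$ we have
\[
|\tau t(\alpha(t)-1)|\leq\tfrac12<|1-\tau t|.
\]
By Rouch\'e's theorem, $1-\tau t\alpha(t)$ has a zero $t_0$ inside this circle. According to (\ref{series}), the nonzero vector $\xi(t_0)$ is orthogonal to $\A(\OO_s)\Omega$.
\end{proof}

\section{Conclusions and open questions}\label{conclusions}

The deformed Fermion is identified with the integrable model by an explicit phase. Its local observables follow from one commutator estimate, convexity and the Pauli principle. Regularity enters only through the bound $M^n$ in Lemma \ref{key}. By Proposition \ref{counter}, the Reeh-Schlieder property in Theorem \ref{theorem} cannot be extended to all double cones without a further assumption on $S$.

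We have not decided whether the algebras of small double cones in our example are trivial or merely too small for $\Omega$ to be cyclic. It is also open which scattering functions have no minimal size. The constant function $S=-1$ has none \cite{L05}, whereas our example has infinitely many zeros. For functions with finitely many zeros, it would be interesting to compare this question with the Hagedorn behavior found by the thermodynamic Bethe ansatz in \cite{CFLNZ}.

\end{document}
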